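\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oB}{\overline{B}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{The $(g+mh+1)^n$ theorem via difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula $(h+1)^n$ for the dimension of the diagonal coinvariant ring fails in type $B$. We prove that the failure disappears for the higher diagonal coinvariant modules defined by symbolic powers. For the group $G(\ell,1,n)$ and every $m \geq 1$, the $m$th such module has dimension exactly $(g+mh+1)^n$. We also find its character and its bigraded Hilbert series.
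\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $(g+mh+1)^n$ theorem}
Fix integers $n \geq 1$ and $\ell \geq 2$. The reflection group $W=G(\ell,1,n)$ acts on $S=\CC[x_1,\dots,x_n,y_1,\dots,y_n]$ by permuting the pairs $(x_i,y_i)$ and by the substitutions $(x_i,y_i) \mapsto (\zeta x_i,\zeta^{-1}y_i)$ with $\zeta^\ell=1$. Let $\mm \subseteq S^W$ be the ideal of invariants without constant term. For $m \geq 0$ put
$$J_m=\bigcap_i (x_i^{\ell-1},y_i)^m \ \cap \bigcap_{i<j, \ \zeta^\ell=1}(x_i-\zeta x_j,\ y_i-\zeta^{-1}y_j)^m \subseteq S.$$
There is one term for each reflecting hyperplane. It is the $m$th power of the ideal generated by the polynomials that transform by the determinant under the pointwise stabilizer of that hyperplane.

We call $J_m/\mm J_m$ the \emph{$m$th diagonal coinvariant module}; for $m=0$ it is the diagonal coinvariant ring. Let $h=\ell n$ be the Coxeter number of $W$, and let $g=\ell n+\ell-2$ be twice the number of reflections divided by $n$. Write $\sgn$ for the character of $W$ inflated from the sign character of $S_n$.

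\begin{theorem} \label{main}
For every $m \geq 1$,
$$\dim(J_m/\mm J_m)=(g+mh+1)^n.$$
As a representation of $W$, this module is isomorphic to $\sgn^{m+1} \otimes U^{\otimes n}$, where $U$ is the representation of $G(\ell,1,1)$ with basis $y^{m+j}$ for $1 \leq j \leq g+mh+1$.
\end{theorem}

The bigraded Hilbert series is given in Corollary \ref{hilbert}. For $\ell=2$ the group is the Weyl group of type $B_n$, and $J_m$ consists of the polynomials vanishing to order $m$ on the fixed space of each reflection. The theorem then says that $J_m$ needs exactly $(2n(m+1)+1)^n$ generators over the invariants.

\subsection{Lower bounds and upper bounds}
For the symmetric group, Haiman \cite{Hai2,Hai3} proved by means of the Hilbert scheme that the analogous dimension is $((m+1)n+1)^{n-1}$ for all $m \geq 0$. For other groups, Cherednik algebras have supplied lower bounds. Gordon \cite{Gor} constructed a quotient of the diagonal coinvariant ring of dimension $(h+1)^n$ for real reflection groups, and Griffeth \cite{Gri1} obtained $(g+1)^n$ for complex ones.

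These bounds are not sharp. Haiman \cite{Hai1} found the dimension $9^4+1$ in type $B_4$, and Ajila and Griffeth \cite{AjGr} showed that there is an excess in type $B_n$ for every $n \geq 4$. The search for exact formulas in type $B$ has therefore concentrated on the determinantal component; see \cite{Stu,Obl}. In the introduction to his new proof of the $n!$ theorem \cite{Gri2}, Griffeth singles out the problem of getting more than lower bounds from Cherednik algebras. That problem is our starting point. Theorem \ref{main} shows that for $G(\ell,1,n)$ the expected formula is exact, for the whole module, at every $m$ other than $0$.

The closest earlier result is due to Boixeda Alvarez and Losev \cite{BoLo}. For each Weyl group and each $d \geq 1$ they study a bimodule over $S \rtimes W$, and show that dividing it on one side by the augmentation ideal of $S$ leaves a space of dimension $(dh+1)^n$. Our Theorem \ref{simplex}, with the count in \S\ref{count}, is an analog of this for $G(\ell,1,n)$ and $d=m+1$. It yields a quotient of $J_m/\mm J_m$ of the right size, even for $m=0$. The main new point is Theorem \ref{relations}: once $m \geq 1$, all the relations defining that quotient already follow from the invariants.

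\subsection{Sources of the method}
The difference operators we use come from the Coulomb branch presentation of the Cherednik algebra of $W$ \cite{BFN,KoNa,Web2}. The category of chambers and its bases of straight paths are Webster's \cite{Web1}, and the description by residues follows \cite{KoKu,GKV}. The relation between such bases and symbolic powers goes back to \cite{GKM,Kiv}. Our interpolation lemma is a twisted form of the simplest case of Haiman's polygraph theorem, and we borrow from \cite{Hai2} the device of using freeness to reduce to codimension one.

\subsection{Note on the exposition}
The proof is self-contained apart from standard facts about Coxeter arrangements and nil Hecke rings. In particular it uses neither the identification with Cherednik algebras nor the quaternionic rotation of \cite{Gri2}. It falls short of the result one would most like to have, the exact dimension for $m=0$. It also says nothing about wreath products of non-cyclic subgroups of $\mathrm{SL}_2(\CC)$.

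\section{Walls and difference operators}

\subsection{A change of coordinates}
Put $u_i=x_i^\ell$, $z_i=x_iy_i$ and $v_i=y_i^\ell=z_i^\ell/u_i$. Let
$$R=\CC[z_1,\dots,z_n], \qquad \Lambda=R[u_1^{\pm1},\dots,u_n^{\pm1}], \qquad I_{ij}=(u_i-u_j,z_i-z_j) \subseteq \Lambda,$$
and let $\delta=\prod_{i<j}(z_i-z_j)$. Non-positive powers of an ideal are the unit ideal, and $r_+=\max(r,0)$.

For $\tau \in \ZZ^\ell$ let $L(\tau) \subseteq \CC[u^{\pm1},z]$ be the span of the monomials $u^sz^j$ with
$$j \geq \phi_\tau(s)=\sum_{\nu=1}^\ell(\tau_\nu-s)_+.$$
Then $L(\tau)L(\tau') \subseteq L(\tau+\tau')$ and $L(0)=\CC[u,v,z]$. Let $e_1,\dots,e_\ell$ be the standard basis of $\ZZ^\ell$ and put $\theta=e_1-e_\ell$. The space $L(\theta)$ is the ideal $(u,v,z)$ of $L(0)$. For a sequence $\bt=(\tau^1,\dots,\tau^n)$ define
$$L(\bt)=L(\tau^1) \otimes \cdots \otimes L(\tau^n) \subseteq \Lambda \quad \text{and} \quad L_m(\bt)=L(\bt) \cap \bigcap_{i<j} I_{ij}^m.$$

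For $0 \leq a<\ell$ put $\tau(m,a)=me_1+(e_1+\cdots+e_a)$. For $a \in \{0,\dots,\ell-1\}^n$ let $J_m^a$ be the subspace of $J_m$ on which the diagonal subgroup of $W$ acts as it does on $\prod_i y_i^{a_i+m}$. Thus $J_m=\bigoplus_a J_m^a$.

\begin{lemma} \label{coordinates}
\begin{itemize}
\item[(a)] If $\tau_1 \geq \cdots \geq \tau_\ell$, then $L(\theta)L(\tau)=L(\tau+\theta)$.
\item[(b)] Multiplication by $\prod_i x_i^{a_i+m}$ is an isomorphism of $S^W$-modules from $J_m^a$ to $L_m(\tau(m,a_1),\dots,\tau(m,a_n))$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\phi_{\tau+\theta}(s)$ equals $\phi_\tau(s-1)$ if $s>\tau_1$, equals $\phi_\tau(s)+1$ if $\tau_\ell \leq s \leq \tau_1$, and equals $\phi_\tau(s+1)+\ell$ if $s<\tau_\ell$. So each monomial of $L(\tau+\theta)$ is $u$, $z$ or $v$ times a monomial of $L(\tau)$. This proves (a).

For (b), first take $n=1$. We have $u^sz^j=x^{a+m} \cdot x^iy^j$ with $i=\ell s+j-a-m$. The monomial $x^iy^j$ lies in $(x^{\ell-1},y)^m$ exactly when $i,j \geq 0$ and $i+(\ell-1)j \geq (\ell-1)m$. These conditions say that $j$ is at least
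\begin{equation} \label{phi}
\max(0,\ m+a-\ell s,\ m+\lceil a/\ell \rceil-s)=\phi_{\tau(m,a)}(s).
\end{equation}
For general $n$ this accounts for the monomial ideals in the definition of $J_m$. The other ideals are primary and contain no monomial in the $x$'s, so we may test membership after inverting the $x$'s. For fixed $i<j$ they then become pairwise comaximal, with intersection generated by $I_{ij}^m$. Since $R[x_1^{\pm1},\dots,x_n^{\pm1}]$ is free over $\Lambda$, (b) follows.
\end{proof}

\subsection{Roots, weights and walls} \label{walls}
Let $P=R[b_1,\dots,b_\ell,c,\hbar]$. We write the elements of $\widehat W=\ZZ^n \rtimes S_n$ as $u^s\sigma$. This group acts on $P$ by
$$u^s(z_i)=z_i-s_i\hbar \quad \text{and} \quad \sigma(z_i)=z_{\sigma(i)},$$
fixing the other variables. For $i \neq j$, $1 \leq \nu \leq \ell$ and $r \in \ZZ$, we call $z_i-z_j+r\hbar$ a \emph{root}, and we call
$$z_i-z_j+c+r\hbar \quad \text{and} \quad z_i-b_\nu+r\hbar$$
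\emph{weights}. Each root $\alpha$ determines a reflection $s_\alpha \in \widehat W$ and an operator $\partial_\alpha=\alpha^{-1}(1-s_\alpha)$.

Fix $m$ and a real number $\epsilon$ with $0<\ell\epsilon(2m+3)<1/2$. Let $E$ be the space of points $p=(\eta_1,\dots,\eta_n;\kappa) \in \RR^n \times \RR$. We call $\kappa$ the \emph{level} of $p$. The group $\widehat W$ acts on $E$ by translating and permuting the coordinates $\eta_i$. We regard roots and weights as affine functions on $E$ through the $\widehat W$-equivariant substitution
$$z_i=\eta_i, \quad \hbar=1, \quad c=\kappa, \quad b_1=-\tfrac12-\kappa, \quad b_\nu=\nu\epsilon(2\kappa+1) \ \text{ for } \nu \geq 2.$$
Their zero sets are the \emph{walls}. A point on no wall is \emph{generic}, and the connected components of the set of generic points are the \emph{chambers}. For generic $p$ and $q$ put
$$A(p,q)=\prod_{\substack{\text{roots } \alpha \\ \alpha(p)<0<\alpha(q)}} \alpha, \qquad M(p,q)=\prod_{\substack{\text{weights } \mu \\ \mu(p)<0<\mu(q)}} \mu, \qquad \dist(p,q)=\deg A(p,q).$$
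As in any Coxeter arrangement,
\begin{equation} \label{coxeter}
\dist(s_\alpha p,q)>\dist(p,q) \quad \hbox{if the wall of $\alpha$ does not separate $p$ from $q$.}
\end{equation}

The \emph{type} of the coordinate $\eta_i$ of a generic point $p$ is $(\lceil \eta_i-b_\nu \rceil)_\nu \in \ZZ^\ell$, and $\bt(p)$ is the sequence of these types. At an integer level $\kappa$ with $0 \leq \kappa \leq m$, the numbers in $\bigcup_\nu(b_\nu+\ZZ)$ cut $\RR$ into \emph{arcs}. We number the arcs consecutively, so that arc $1$ begins at $-1/2$. Then arc $\ell-1$ ends at $b_\ell$. For $0 \leq a<\ell$ and $s \in \ZZ$, a coordinate in arc $a+\ell s$ has type
\begin{equation} \label{types}
\tau(\kappa,a)+(s,\dots,s).
\end{equation}

\subsection{Difference operators}
For generic $p$ and $q$, let $H(p,q)$ be the set of finite sums $D=\sum_w f_ww$ in $\mathrm{Frac}(P) \rtimes \widehat W$ such that:
\begin{itemize}
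\item[(H1)] the only poles of $f_w$ are simple poles along roots, and $f_w+f_{s_\alpha w}$ is regular along $\alpha$ for every root $\alpha$;
\item[(H2)] $f_w$ vanishes along each factor of $M(wp,q)$.
\end{itemize}
The elements satisfying (H1) form a ring, the extended affine nil Hecke ring \cite{KoKu,GKV}. They are the operators that preserve $P$ and whose denominators are products of roots. Since $M(p,q')$ divides $M(q,q')M(p,q)$, we have $H(q,q')H(p,q) \subseteq H(p,q')$.

\begin{lemma} \label{basis}
For each $w \in \widehat W$ there is $D_w \in H(p,q)$ of the form
$$D_w=\frac{M(wp,q)}{A(wp,q)}\,w+\sum_{\dist(w'p,q)<\dist(wp,q)} f_{w'}w'.$$
Any such family is a basis of $H(p,q)$, both as a left and as a right $P$-module. If $k$ lies strictly between the levels of $p$ and $q$, then $H(p,q)=\sum_{q'} H(q',q)H(p,q')$, where $q'$ runs over the generic points of level $k$.
\end{lemma}

\begin{proof}
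As $H(p,q)=H(wp,q)w$, it suffices to construct $D_1$. Move $p$ and $q$ slightly so that the segment between them meets the walls one at a time. Choose generic points $p=p_0,p_1,\dots,p_r=q$ on it, with one wall between $p_{i-1}$ and $p_i$. If that wall belongs to a weight, take the element $M(p_{i-1},p_i)$ of $H(p_{i-1},p_i)$. If it belongs to a root $\alpha$ with $\alpha(p_i)>0$, take $\partial_\alpha$. This lies in $H(p_{i-1},p_i)$ because $s_\alpha p_{i-1}$ is in the chamber of $p_i$. Let $D_1$ be the product of these elements.

In expanding the product we choose $1$ or $s_\alpha$ at each root wall. For every $w'$ we have
$$\dist(w'p,p_i) \leq \dist(w'p,p_{i-1})+1 \quad \text{and} \quad \dist(s_\alpha w'p,p_i)=\dist(w'p,p_{i-1}).$$
So every term that involves a reflection has distance less than $\dist(p,q)$. The remaining term is $M(p,q)/A(p,q)$, as required.

Now let $D \in H(p,q)$, and let $w$ maximize $\dist(wp,q)$ on the support of $D$. If $f_w$ has a pole along $\alpha$, then $s_\alpha w$ is also in the support, so by \eqref{coxeter} the wall of $\alpha$ separates $wp$ from $q$. Hence $f_w \in P \cdot M(wp,q)/A(wp,q)$. We subtract a left or right multiple of $D_w$ and conclude by induction that the $D_w$ span. They are independent by triangularity.

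For the last assertion, arrange that the segment has a generic point at level $k$, and cut the product there.
\end{proof}

\subsection{The classical limit}
A bar denotes the specialization $b_1=\cdots=b_\ell=c=\hbar=0$. It sends $H(p,q)$ onto a subspace
$$\oH(p,q) \subseteq \mathrm{Frac}(R)[u_1^{\pm1},\dots,u_n^{\pm1}] \rtimes S_n.$$
The leading coefficients of the $D_w$ remain non-zero. Therefore the $\overline{D}_w$ form an $R$-basis, and $\oH(p,q)=H(p,q)/(b,c,\hbar)H(p,q)$.

Suppose the levels of $p$ and $q$ are integers $k$ and $k+d$, with $d \geq 0$. Let $w=u^s\sigma$ and $\bt=\bt(q)-\bt(\sigma p)$. Let $\rho_{ij}$ be the number of walls $\eta_i-\eta_j \in \ZZ$ that separate $wp$ from $q$. Then $M(wp,q)$ has $(d+\rho_{ij})+(d-\rho_{ij})_+$ factors of the form $\pm(z_i-z_j)+c+r\hbar$. So the leading coefficient of $\overline{D}_w$ is
\begin{equation} \label{leading}
\pm\,\delta^d \prod_i z_i^{\phi_{\tau^i}(s_i)} \prod_{i<j}(z_i-z_j)^{(d-\rho_{ij})_+}.
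\end{equation}

\begin{theorem} \label{classical}
For such $p$ and $q$, the space $\oH(p,q)$ consists of the elements $\delta^d\sum_{\sigma \in S_n}F_\sigma\sigma$ with
$$F_\sigma \in L_{d-1}(\bt(q)-\bt(\sigma p)) \quad \text{and} \quad F_\sigma-F_{(ij)\sigma} \in I_{ij}^d$$
for all $\sigma$ and all $i<j$.
\end{theorem}

\begin{proof}
Fix $i<j$ and put $t=z_i-z_j$. Let $\widehat W_{ij}$ be the infinite dihedral group generated by the reflections in the roots $t+r\hbar$. These reflections are the elements $(u_i/u_j)^r(ij)$.

We first show that $\overline{D}$ has the stated form for $D \in H(p,q)$. The required divisibility by powers of the $z$'s follows from (H2). The powers of $I_{ij}$ are primary and $I_{ij} \cap R=(t)$. Hence the conditions involving $i$ and $j$, including the absence of a pole of $F_\sigma$ along $t$, may be checked over the local ring $R_{(t)}$.

Let $I$ be the localization of $I_{ij}$ and write $F^*=(ij)(F)$. Define
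$$\mathcal{G}_d=\{t^d(F+G\,(ij)) \ | \ F,G \in I^{d-1}, \ F-G \in I^d\}.$$
The transposition acts on $I^r/I^{r+1}$ by $(-1)^r$. It follows that $\mathcal{G}_d$ is a bimodule over the ring $\mathcal{G}_0$. It also follows that $\mathcal{G}_1\mathcal{G}_d \subseteq \mathcal{G}_{d+1}$, because the product of $t(F'+G'(ij))$ and $t^d(F+G\,(ij))$ is
$$t^{d+1}\big((F'F+(-1)^dG'G^*)+(F'G+(-1)^dG'F^*)(ij)\big).$$

Write $D=\sum_w D^{(w)}w$, where $w$ runs over coset representatives and $D^{(w)}$ is supported on $\widehat W_{ij}$. It is enough to prove that each $D^{(w)}$ specializes into $\mathcal{G}_d$. Localize $P$ at the prime $(t,b,c,\hbar)$. All roots and weights become units except $\pm t+r\hbar$ and $\pm t+c+r\hbar$. Thus $D^{(w)}$ satisfies (H1) and (H2) for the pair $(wp,q)$, the group $\widehat W_{ij}$, and the arrangement of lines
$$\eta \in \ZZ, \qquad \kappa \pm \eta \in \ZZ \qquad (\eta=\eta_i-\eta_j)$$
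in the $(\eta,\kappa)$-plane. The proof of Lemma \ref{basis} applies unchanged in this setting.

A generic point of this plane with $\kappa \in \ZZ$ or $\eta \in \frac12+\ZZ$ lies in a diamond-shaped chamber with center in $(\frac12+\ZZ) \times \ZZ$. Cut the segments first at integer levels and then at half-integer values of $\eta$. This expresses $D^{(w)}$ as a linear combination of products of steps between diamonds, with $d$ steps in each product raising the level. There are three kinds of step. We list them with their specializations, up to sign, writing $s_\alpha$ for the reflection in the root wall crossed.
\begin{itemize}
\item A step $(\pm1,0)$ gives $t\partial_\alpha$ or $\partial_\alpha t$. These are $1 \mp s_\alpha$ and lie in $\mathcal{G}_0$.
\item A step $(0,1)$ gives $t^2$, which lies in $\mathcal{G}_1$.
\item A step $(\pm1,1)$ gives $t\partial_\alpha t$. This is $t(1+s_\alpha)$ and lies in $\mathcal{G}_1$.
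\end{itemize}
So $D^{(w)}$ specializes into $\mathcal{G}_d$.

Conversely, take an element satisfying the stated conditions. Let $w=u^s\sigma$ maximize $\dist(wp,q)$ on its support, and let $f \in R$ be the coefficient of $u^s$ in $F_\sigma$. We claim that $\delta^df$ is divisible by \eqref{leading}. Granting this, we subtract a multiple of $\overline{D}_w$ and finish by induction.

The powers of the $z$'s divide $f$ by hypothesis. It remains to show that $t^{d-\rho}$ divides $f$ when $\rho=\rho_{ij}<d$. The points of $\widehat W_{ij}wp$ lie one in each strip between consecutive walls $\eta_i-\eta_j \in \ZZ$. Number the strips so that $q$ is in strip $0$; then $wp$ is in strip $\pm\rho$. By \eqref{coxeter}, applied once or twice, the strips outside $[-\rho,\rho]$ do not contribute to the support.

Let $F$ and $G$ be the parts of $F_\sigma$ and $F_{(ij)\sigma}$ that lie in $u^sR[(u_i/u_j)^{\pm1}]$. Then $F$ is supported on $\rho+1$ consecutive powers of $u_i/u_j$, with $u^s$ at one end, and $G$ is supported on $\rho$ consecutive powers. The ideal $I_{ij}$ is homogeneous for the grading of $\Lambda$ by monomials in the $u$'s modulo $u_i/u_j$. So $G \in I_{ij}^{d-1}$ and $F-G \in I_{ij}^d$, and hence
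$$F-(u_i/u_j)^rG \in I_{ij}^d \quad \hbox{for every $r \in \ZZ$.}$$
For suitable $r$, this element is a unit times a polynomial of degree $\rho$ in $\xi=(u_i/u_j)^{\pm1}$ with leading coefficient $f$. Expanding it in powers of $\xi-1$ shows that $t^{d-\rho}$ divides $f$.
\end{proof}

\subsection{The quotient attached to a simplex}
Fix a point $o$ of level $-1$ with
$$-\tfrac12<\eta_1<\cdots<\eta_n<-\ell\epsilon.$$
It is generic, and all of its coordinates have type $0$. Consider the weights
$$\mu_0=z_1-b_1+\hbar, \qquad \mu_i=z_{i+1}-z_i+c+\hbar \ \ (0<i<n), \qquad \mu_n=z_n-b_\ell.$$
The point $o$ lies in the region
$$C=\{p \in E \ | \ \mu_0(p),\dots,\mu_{n-1}(p)>0>\mu_n(p)\},$$
whose slice at each level $\kappa \geq -1$ is a simplex.

For $0 \leq i \leq n$ we choose a generic point $o_i$ that is separated from $o$ by the wall of $\mu_i$ alone.
\begin{itemize}
\item For $o_0$, move $\eta_1$ just below $-1/2$. Its type becomes $-e_1$.
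\item For $o_n$, move $\eta_n$ just above $-\ell\epsilon$. Its type becomes $e_\ell$.
\item For $0<i<n$, lower the level slightly and make $\eta_{i+1}-\eta_i>0$ much smaller still. Then $\partial_i=\partial_{z_i-z_{i+1}}$ belongs to $H(o_i,o_i)$.
\end{itemize}
We have $M(o,o_i)=1$ for $i<n$ and $M(o,o_n)=\mu_n$. For generic $q$ put
$$B(q)=\sum_{i=0}^n H(o_i,q)M(o,o_i) \subseteq H(o,q).$$

\begin{theorem} \label{simplex}
The $\overline{D}_w$ with $w^{-1}q \in C$ form a $\CC$-basis of $\oH(o,q)/\oB(q)$.
\end{theorem}

\begin{proof}
Since $\mu_i=M(o_i,o)M(o,o_i)$, the quotient $H(o,q)/B(q)$ is a right module over $T=P/(\mu_0,\dots,\mu_n)$. In $T$ we have
$$z_i=b_1-\hbar-(i-1)(c+\hbar) \quad \text{and} \quad b_\ell=z_n.$$
So $T=\CC[b_1,\dots,b_{\ell-1},c,\hbar]$. These formulas also show that no root is zero in $T$, and that the only weights that are zero in $T$ are the $\mu_i$. It suffices to prove that the $D_w$ with $w^{-1}q \in C$ form a $T$-basis of $H(o,q)/B(q)$.

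If $w^{-1}q \notin C$, then the wall of some $\mu_i$ separates $o$ from $w^{-1}q$. Thus
$$M(o,w^{-1}q)=M(o_i,w^{-1}q)M(o,o_i).$$
No root wall separates $o$ from $o_i$, so we may choose the basis element $D_w$ inside $H(o_i,q)M(o,o_i)$. Hence the remaining $D_w$ generate the quotient.

For independence, write $D \in H(o,q)$ as $\sum_w w\,g_w$. Send it to the family of images in $\mathrm{Frac}(T)$ of the $g_w$ with $w^{-1}q \in C$. This map is well defined and right $P$-linear. If $D \in H(o_i,q)M(o,o_i)$, then $g_w$ vanishes along each factor of $M(o_i,w^{-1}q)M(o,o_i)$, and $\mu_i$ is such a factor when $w^{-1}q \in C$. So the map kills $B(q)$. On our generators it is triangular. Its diagonal entries are the images of $M(o,w^{-1}q)/A(o,w^{-1}q)$, which are non-zero because no $\mu_i$ occurs in them.
\end{proof}

\section{Interpolation and the proof of the $(g+mh+1)^n$ theorem}

\subsection{From operators to polynomials}
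Let $q$ be a generic point of integer level $k$, with $0 \leq k \leq m$. Define
$$\pi:\oH(o,q) \to L_k(\bt(q)), \qquad \pi\Big(\delta^{k+1}\sum_\sigma F_\sigma\sigma\Big)=\sum_\sigma F_\sigma.$$
Equivalently, $\pi(D)=\delta^{-k-1}D(1)$, where the $u$'s and $z$'s act by multiplication and $S_n$ acts by permuting variables.

\begin{lemma} \label{easy}
The map $\pi$ is surjective, and $L_k(\bt(q))$ is a projective $R$-module. Moreover
$$\ker(\pi) \subseteq \oB(q) \quad \text{and} \quad \mm L_k(\bt(q)) \subseteq \pi(\oB(q)).$$
\end{lemma}

\begin{proof}
Let $e=\frac{1}{n!}\sum_\sigma \sigma$. By Theorem \ref{classical}, the map $F \mapsto \delta^{k+1}Fe$ is an $R$-linear section of $\pi$. This gives the first two assertions. The same theorem shows that $\oH(o,o)=L(0)^{\otimes n} \rtimes S_n$.

The kernel of $\pi$ is $\oH(o,q)(1-e)=\sum_i \oH(o,q)(1-(i,i+1))$. Up to sign, $1-(i,i+1)$ is the specialization of $\mu_i\partial_i \in H(o_i,o)$. So $\ker(\pi) \subseteq \oB(q)$.

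Theorem \ref{classical} also gives $u_1,z_1 \in \oH(o_0,o)$ and $v_n/z_n \in \oH(o_n,o)$. Therefore $Du_1$, $Dz_1$ and $Dv_n$ lie in $\oB(q)$ for all $D \in \oH(o,q)$. Since $\pi(D\sigma)=\pi(D)$, it follows that $\pi(Df) \in \pi(\oB(q))$ for every $f$ in the ideal of $L(0)^{\otimes n}$ generated by all the $u_i$, $v_i$ and $z_i$. That ideal contains $\mm$, and for $f \in \mm$ we have $\pi(Df)=f\pi(D)$.
\end{proof}

Together with Theorem \ref{simplex}, this gives the lower bound for every $m \geq 0$. From now on we assume $m \geq 1$, and we turn to the upper bound.

\subsection{Interpolation at level one}
We adjoin one more pair of variables $(u_0,z_0)$. The key observation is that $\theta$, which describes the maximal ideal of $L(0)$, is itself a type at level $1$. Indeed, by \eqref{types} it is the type of arc $-1$. We write $\bt+\theta_j$ for the sequence obtained by adding $\theta$ to the $j$th entry of $\bt$.

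\begin{lemma} \label{interpolation}
Let $\bt=\bt(q)$ for a generic point $q$ of level $1$. Suppose that
$$G_j \in L_1(\bt+\theta_j) \quad \text{and} \quad G_i-G_j \in I_{ij}^2 \quad \hbox{for all $i$ and $j$ with $i \neq j$.}$$
Then there is $G \in L(\theta) \otimes L_1(\bt)$, with the first factor in the variables $(u_0,z_0)$, whose value at $(u_0,z_0)=(u_j,z_j)$ is $G_j$ for every $j$. In particular, $G_1+\cdots+G_n \in \mm L_1(\bt)$.
\end{lemma}

\begin{proof}
Let $Q \subseteq \Lambda^{\oplus n}$ be the image of $L(\theta) \otimes L_1(\bt)$ under the $n$ evaluations. There is an exact sequence of $R[z_0]$-modules
$$0 \to L_1(\theta,\tau^1,\dots,\tau^n) \to L(\theta) \otimes L_1(\bt) \to Q \to 0.$$
The middle term is projective by Lemma \ref{easy}. So is the left term, by the same lemma for $n+1$ pairs of variables. Hence $\mathrm{Tor}_1^R(Q,\CC)$ embeds in a projective $\CC[z_0]$-module. But $\prod_j(z_0-z_j)$ annihilates $Q$, so $z_0^n$ annihilates this Tor group, which is therefore zero.

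The module $Q$ is graded by $\deg(u_i)=\ell$ and $\deg(z_i)=2$, and its degrees are bounded below. So it is free over $R$. It is thus the intersection of its localizations at the height one primes $\pp$ of $R$, and we need only find $G$ over each $R_\pp$.

Suppose first that $\pp$ contains none of the $z_i-z_j$. Then $L_1(\bt)_\pp=L(\bt)_\pp$. The types \eqref{types} are weakly decreasing, so Lemma \ref{coordinates}(a) provides $G^{(j)} \in L(\theta) \otimes L(\bt)$ whose $j$th value is $G_j$. We take
$$G=\sum_j G^{(j)}\prod_{k \neq j}\frac{z_0-z_k}{z_j-z_k}.$$

Suppose next that $\pp=(z_i-z_j)$. Then $L_1(\bt)_\pp=(I_{ij})_\pp$. Write $G_j-G_i=(u_j-u_i)F+(z_j-z_i)F'$ with $F,F' \in I_{ij}$. The polynomials $z_0$, $(z_0-z_i)(z_0-z_j)$ and $z_0-z_k$ for $k \neq i,j$ are pairwise comaximal in $R_\pp[z_0]$. So there is $\chi \in z_0R_\pp[z_0]$ equal to $1$ at $z_i$ and $z_j$ and to $0$ at the other $z_k$. Likewise, for $k \neq i,j$ there is $\chi_k \in z_0R_\pp[z_0]$ equal to $1$ at $z_k$ and to $0$ at the others. Since $z_0\CC[u_0,z_0] \subseteq L(\theta)$, we may take
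$$G=\chi \cdot \big(G_i+(u_0-u_i)F+(z_0-z_i)F'\big)+\sum_{k \neq i,j}\chi_kG_k.$$

The last assertion holds because $\sum_j f(u_j,z_j) \in \mm$ for each $f \in L(\theta)$.
\end{proof}

\subsection{The relations follow from the invariants}

\begin{theorem} \label{relations}
Let $q$ be a generic point of integer level $k$, with $1 \leq k \leq m$. Then $\pi$ induces an isomorphism
$$\oH(o,q)/\oB(q) \cong L_k(\bt(q))/\mm L_k(\bt(q)).$$
\end{theorem}

\begin{proof}
By Lemma \ref{easy} we must show that $\pi(\oB(q)) \subseteq \mm L_k(\bt(q))$.

First let $k=1$ and $\bt=\bt(q)$. Consider an element $D=\delta^2\sum_\sigma F_\sigma\sigma$ of one of the subspaces
$$\oH(o_0,q), \qquad \oH(o_n,q)z_n, \qquad \oH(o,q)z_r$$
of $\oH(o,q)$. Put $r=1$ in the first case and $r=n$ in the second. We have $1 \in L(-e_\ell)$, $z \in L(e_1)$ and $z \in L(\theta)$. Using these in the three cases respectively, Theorem \ref{classical} gives
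$$F_\sigma \in L_1(\bt+\theta_{\sigma(r)}) \quad \text{and} \quad F_\sigma-F_{(ij)\sigma} \in I_{ij}^2.$$
The elements $G_j=\sum_{\sigma(r)=j}F_\sigma$ therefore satisfy the hypotheses of Lemma \ref{interpolation}. So $\pi(D)=\sum_j G_j$ lies in $\mm L_1(\bt)$.

This leaves $D \in \oH(o_i,q)$ with $0<i<n$. The identity $1=\partial_iz_i-z_{i+1}\partial_i$ and the equation $\partial_i(1)=0$ give $\pi(D)=\pi(D\partial_iz_i)$. Since $D\partial_i \in \oH(o_i,q) \subseteq \oH(o,q)$, we are in the third case above.

Now let $k>1$. By the last assertion of Lemma \ref{basis}, $\oB(q)$ is spanned by products $D'D$ with $D' \in \oH(q',q)$ and $D \in \oB(q')$, where $q'$ has level $1$. The map
$$F \mapsto \delta^{-k-1}D'(\delta^2F)$$
sends $\pi(D'')$ to $\pi(D'D'')$ for every $D'' \in \oH(o,q')$. It therefore maps $L_1(\bt(q'))$ to $L_k(\bt(q))$, and it is $S^W$-linear. As $\pi(D) \in \mm L_1(\bt(q'))$, we obtain $\pi(D'D) \in \mm L_k(\bt(q))$.
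\end{proof}

This is where the hypothesis $m \geq 1$ enters: a segment from level $-1$ to level $m$ passes through level $1$.

\subsection{The dimension} \label{count}
Put $d=m+1$ and $N=\ell dn+\ell-1=g+mh+1$. For each $a \in \{0,\dots,\ell-1\}^n$ choose a generic point $q^a$ of level $m$ whose $j$th coordinate is in arc $a_j$. Arrange that coordinates in the same arc increase with $j$. By Lemma \ref{coordinates}(b) and Theorems \ref{simplex} and \ref{relations}, the space $J_m^a/\mm J_m^a$ has a basis indexed by the $w \in \widehat W$ with $w^{-1}q^a \in C$.

Write $w=\sigma u^{-s}$. The $i$th coordinate of $w^{-1}q^a$ is $q^a_{\sigma(i)}+s_i$, which lies in arc $k_i=a_{\sigma(i)}+\ell s_i$. The pairs $(a,w)$ correspond bijectively to the pairs $(\sigma,k) \in S_n \times \ZZ^n$. The inequalities defining $C$ become
\begin{equation} \label{inequalities}
k_1 \geq 1-\ell d, \qquad k_n \leq \ell-1, \qquad (k_i,\sigma(i))<(k_{i+1}+\ell d,\sigma(i+1))
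\end{equation}
for $0<i<n$, where pairs are ordered lexicographically.

Define a function $f$ by $f(\sigma(i))=k_i+\ell di$. Then \eqref{inequalities} says that $f$ takes values in $\{1,\dots,N\}$, and that $\sigma$ lists the indices $j$ in increasing order of $(f(j),j)$. So our basis of $J_m^a/\mm J_m^a$ is indexed by the set
$$X_a=\{f:\{1,\dots,n\} \to \{1,\dots,N\} \ | \ f(j) \equiv a_j \bmod \ell \ \hbox{ for all $j$}\}.$$
Summing over $a$ gives $\dim(J_m/\mm J_m)=N^n$, which is the first assertion of Theorem \ref{main}.

\begin{corollary} \label{hilbert}
Let $t_1$ and $t_2$ record the degrees in the $x$'s and in the $y$'s. For $m \geq 1$, the Hilbert series of $J_m/\mm J_m$ is
$$\sum_{(\sigma,k)} t_1^{-\sum_i(k_i+m)}(t_1t_2)^{\gamma(\sigma,k)},$$
where the sum is over the solutions of \eqref{inequalities} and
$$\gamma(\sigma,k)=\sum_i \max\Big(0,\,m+k_i,\,m+\Big\lceil \frac{k_i}{\ell} \Big\rceil\Big)+\sum_{i<j}\Big(d-\Big|\Big\lfloor \frac{k_j-k_i-\iota_{ij}}{\ell} \Big\rfloor\Big|\Big)_+.$$
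Here $\iota_{ij}$ is $1$ if $\sigma(i)>\sigma(j)$ and is $0$ otherwise.
\end{corollary}

\begin{proof}
The elements $\overline{D}_w$ constructed in Lemma \ref{basis} are bihomogeneous. Their degrees can therefore be read from \eqref{leading} and \eqref{phi}. The absolute value in the formula counts the walls $\eta_j-\eta_i \in \ZZ$ between $o$ and $w^{-1}q^a$. It remains to divide by $\delta^d\prod_i x_i^{a_i+m}$.
\end{proof}

\subsection{The character}
Fix $a$ and let $S_a \subseteq S_n$ be its stabilizer. By Theorem \ref{classical} we have $S_a \subseteq \oH(q^a,q^a)$. So $S_a$ acts by left multiplication on $V_a=\oH(o,q^a)/\oB(q^a)$.

\begin{lemma} \label{character}
The $S_a$-module $V_a$ is isomorphic to the permutation module $\CC X_a$.
\end{lemma}

\begin{proof}
The characters induced from the trivial characters of Young subgroups span the class functions on $S_a$. So it suffices to prove that $\dim(V_a^Y)=|X_a/Y|$ for each Young subgroup $Y \subseteq S_a$. We may assume that each orbit of $Y$ labels consecutive coordinates in an arc.

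Without leaving the chamber of $q=q^a$, bring the coordinates in each orbit very close together. Let $q^+$ be obtained from $q$ by raising the level by an amount that is small, but large compared with the diameters of these clusters. Then $M(q^+,q)=1$, and $M(q,q^+)$ specializes to $\pm\delta_Y$, where $\delta_Y$ is the product of the positive roots of $Y$. Also $H(q^+,q^+)$ contains $\partial_\alpha$ for each root $\alpha$ of $Y$.

For every generic $p$ we thus have $\oH(p,q^+) \subseteq \oH(p,q)$. These two spaces have the same $Y$-invariants. Indeed, let $\partial_Y=\delta_Y^{-1}\sum_{y \in Y}\sgn(y)y$ be the longest divided difference of $Y$. If $D \in \oH(p,q)^Y$, then
$$|Y|\,D=\partial_Y\delta_YD \in \oH(p,q^+).$$
Applying this with $p=o,o_0,\dots,o_n$ gives $V_a^Y \cong (\oH(o,q^+)/\oB(q^+))^Y$.

The nil Hecke algebra of $Y$ acts on $\oH(o,q^+)/\oB(q^+)$. It is a matrix algebra of size $|Y|$ over $R^Y$, in which the symmetrizer has rank one. Hence by Theorem \ref{simplex}
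$$|Y|\dim(V_a^Y)=|\{w \in \widehat W \ | \ w^{-1}q^+ \in C\}|.$$
The set on the right is described by \eqref{inequalities}, with one change. When $k_i=k_{i+1}+\ell d$, indices $\sigma(i)$ and $\sigma(i+1)$ in the same $Y$-orbit may now occur in either order. So this set has $|Y|$ elements for each $Y$-orbit in $X_a$.
\end{proof}

For $\sigma \in S_a$ we have $\pi(\sigma D)=\sgn(\sigma)^{m+1}\sigma(\pi(D))$. Lemma \ref{character} and Theorem \ref{relations} therefore give
$$J_m^a/\mm J_m^a \cong \sgn^{m+1} \otimes \CC X_a$$
as $S_a$-modules. The right side is the corresponding eigenspace of the diagonal subgroup of $W$ in $\sgn^{m+1} \otimes U^{\otimes n}$. A representation of $W$ is determined by these eigenspaces together with the actions of their stabilizers. This completes the proof of Theorem \ref{main}.

\end{document}
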